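\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Dense near polygons with four points on a line]
{On the classification of dense near polygons with four points on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite dense near polygon with four points on each
line, of any diameter, is obtained from lines, generalized quadrangles
and dual polar spaces by direct products and glueing (Theorem
\ref{main}). In particular, there are exactly ten such near hexagons,
which completes a classification begun by De Bruyn in 2001. The
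passage to arbitrary diameter is a local-to-global theorem valid for
every line size (Theorem \ref{local}).
\end{abstract}

\maketitle

\section{Introduction}

All geometries in this paper are finite. Let $S$ be a connected
partial linear space, let $d$ be the distance in its collinearity
graph, and put $\Gamma_i(x)=\{y:d(x,y)=i\}$. We call $S$ a
\textit{near polygon} if, for each point $x$, every line has a unique
point nearest to $x$. It is a \textit{near hexagon} if its diameter is
3. It is \textit{dense} if lines have at least three points and points
at distance 2 have at least two common neighbours. We assume that all
lines have the same size $s+1$. Nothing is lost by this, since a dense
near polygon with lines of different sizes is a direct product
\cite{BW}.

\subsection{Convex subspaces}

A nonempty set of points is a \textit{convex subspace} if it contains
every line and every geodesic joining two of its points. We write
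$\gen{X}$ for the smallest convex subspace containing $X$.

\begin{theorem}\label{BW}
(\cite{BW}; see \cite{DB-book}, Chapter 2) Let $S$ be a dense near
polygon of diameter $n$.
\begin{enumerate}
\item[$(i)$] All points are on the same number of lines, and each
$\Gamma_n(x)$ is connected.
\item[$(ii)$] If $d(x,y)=i$, then $\gen{x,y}$ is a dense near polygon
and is the only convex subspace of diameter $i$ containing $x$ and
$y$. A line through $x$ lies in it if and only if that line meets
$\Gamma_{i-1}(y)$.
\item[$(iii)$] Every convex subspace through $x$ has the form
$\gen{x,y}$.
\end{enumerate}
\end{theorem}

If each point is on $t+1$ lines, then $S$ has \textit{order} $(s,t)$.
Convex subspaces of diameter 2 and 3 are \textit{quads} and
\textit{hexes}. A quad $Q$ is a generalized quadrangle (GQ) of some
order $(s,t_Q)$, and $t_Q\leq s^2$ by Higman's inequality \cite{PT}.
It is a \textit{grid} if $t_Q=1$ and \textit{thick} otherwise.

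A \textit{gate} of a point $x$ on a convex subspace $F$ is a point
$\pi_F(x)\in F$ lying on a geodesic from $x$ to each point of $F$. If
every point has a gate on $F$, then $F$ is \textit{classical}. If $x$
has no gate on a quad $Q$, then the points of $Q$ nearest to $x$ form
an \textit{ovoid}, that is, a set meeting each line of $Q$ once
\cite{SY}. A \textit{rosette} of $Q$ at a point $p$ is a set of $s$
ovoids through $p$ which partition $Q\cap\Gamma_2(p)$.

\subsection{The standard near polygons}

By Cameron's theorem \cite{Cam}, a dense near polygon is a dual polar
space if and only if all its quads are classical. Such a space is a
direct product of lines and of \textit{thick} dual polar spaces, by
which we mean those of diameter at least 2 whose quads are all thick.
In diameter 2 these are just the thick GQs. In larger diameter they
come from the classical polar spaces \cite{Tits}, and their quads have
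order $(s,q)$ with $s\in\{q^{1/2},q,q^{3/2},q^2\}$.

A dense near polygon is \textit{glued} from $A_1$ and $A_2$, both of
diameter at least 2, if it has two partitions $\mathcal P_1$,
$\mathcal P_2$ into classical convex subspaces such that:
\begin{enumerate}
\item[$(a)$] the members of $\mathcal P_i$ are isomorphic to $A_i$,
and the gate maps between them are isomorphisms;
\item[$(b)$] each member of $\mathcal P_1$ meets each member of
$\mathcal P_2$ in a line;
\item[$(c)$] every line lies in a member of $\mathcal P_1$ or
$\mathcal P_2$.
\end{enumerate}
Glueing is due to De Bruyn, who constructs these near polygons
explicitly from spreads of symmetry of $A_1$ and $A_2$
(\cite{DB-glue}, \cite{DB-comp}, \cite{DB-book}).

\begin{definition}
A dense near polygon is standard if it can be obtained from lines and
thick dual polar spaces by repeatedly taking direct products and
glueing.
\end{definition}

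\subsection{Known classification results}

For $s=2$ there are eleven dense near hexagons \cite{BCHW}, several of
which are not standard. Sahoo and Sastry \cite{SS} bound the orders of
their non-abelian representation groups by going through this list.
Our aim is a complete classification for $s=3$, in all diameters.

The GQs of order $(3,t)$ are the grid, $W(3)$, $Q(4,3)$, a unique
quadrangle $\mathcal T$ of order $(3,5)$, and $Q(5,3)$ (\cite{PT},
Section 6.2). For near hexagons the following is known.

\begin{theorem}\label{DB}
(\cite{DB-four}) Let $H$ be a dense near hexagon of order $(3,t)$ with
$v$ points. Then one of the following holds.
\begin{enumerate}
\item[$(i)$] $H$ is one of ten standard near hexagons: the product of
a line with one of the five GQs, one of $DW(5,3)$, $DQ(6,3)$,
$DH(5,9)$, or the near hexagon glued from two copies of $\mathcal T$
or from two copies of $Q(5,3)$.
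\item[$(ii)$] Every quad of $H$ is a grid or $Q(4,3)$, and $(v,t)$ is
$(5848,19)$, $(6736,21)$, $(8320,27)$ or $(20608,34)$. In the last
case all quads are grids.
\end{enumerate}
\end{theorem}

De Bruyn and Vanhove \cite{DV} proved that there is no dense near
hexagon of order $(3,34)$ in which all quads are grids. In diameter 4
there is a partial classification, again with open cases
\cite{DB-oct}.

\subsection{The main results}

\begin{theorem}\label{main}
Every dense near polygon with four points on each line is standard.
More precisely, it is a direct product of factors of the following
kinds:
\begin{enumerate}
\item[$(i)$] a line;
\item[$(ii)$] $DW(2n-1,3)$ or $DQ(2n,3)$, $n\geq 2$;
\item[$(iii)$] $DH(2n-1,9)$, $n\geq 2$, or a near polygon obtained
from such spaces by repeated glueing;
\item[$(iv)$] $\mathcal T$, or a near polygon obtained from copies of
$\mathcal T$ by repeated glueing.
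\end{enumerate}
In particular, there are exactly ten dense near hexagons with four
points on each line.
\end{theorem}

The reduction to near hexagons works for every $s$.

\begin{theorem}\label{local}
Let $S$ be a dense near polygon whose hexes are standard. Suppose that
every thick quad $Q$ of $S$ satisfies
\begin{equation}\tag{$*$}
Q\text{ has no rosette if }t_Q>s,\qquad
\gcd(s,t_Q)>1\text{ if }t_Q\leq s.
\end{equation}
Then $S$ is standard.
\end{theorem}

Condition $(*)$ holds for all thick classical GQs and their duals,
because $Q(5,q)$ and $H(4,q^2)$ have no ovoids (\cite{PT}, 3.4.1). So
any non-standard dense near polygon with such quads and grids must
contain a non-standard near hexagon. The closest earlier results are
those of Brouwer and Cohen \cite{BC}, where the hexes are dual polar
spaces, and of De Bruyn \cite{DB-hex}, where the hexes are of three
types built on $Q(5,q)$. We do not study when two glued near polygons
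are isomorphic.

Section 2 introduces the matroid of lines through a point. Section 3
treats ovoids of the GQs of order $(3,t)$. In Section 4 we exclude
case $(ii)$ of Theorem \ref{DB}; the essential case is $v=8320$, and
it falls to a congruence modulo 3. Section 5 recovers products and
glueings from the local matroids. The two theorems are proved in
Section 6.

\section{Elementary Properties}

The facts in this section are known, at least in other language (see
\cite{BW}, \cite{BCHW}, \cite{DB-book}). Let $S$ be a dense near
polygon. For a convex subspace $F$ through $x$, let $F_x$ be the set of
lines of $F$ through $x$.

\begin{lemma}
The sets $F_x$ are the flats of a simple matroid $M_x$ on the lines
through $x$. The map $F\mapsto F_x$ is a lattice isomorphism, and the
rank of $F_x$ is the diameter of $F$.
\end{lemma}

\begin{proof}[\bf Proof]
The map preserves intersections. If $F\subseteq G$ and $F_x=G_x$, then
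$F_y=G_y$ for all $y\in F$ by Theorem \ref{BW}$(i)$, so $F=G$. Hence
the map is injective. Let $F=\gen{x,y}$, let $K\notin F_x$ be a line
through $x$, and let $x'\in K\setminus\{x\}$. Then
$d(x',y)=d(x,y)+1$ and $\gen{F,K}=\gen{x',y}$. So $\gen{F,K}$ covers
$F$, which gives the covering axiom for flats.
\end{proof}

We write $\cl$ for closure in a matroid. Its flats of rank 2 and 3 are
called \textit{pencils} and \textit{planes}, and a pencil is
\textit{long} if it has at least three elements. Long pencils
correspond to thick quads. With $\mu(G)=\mu(\emptyset,G)$ the M\"obius
function of the lattice of flats, put
$$P_F(\xi)=\sum_{G\subseteq F_x}\mu(G)(-\xi)^{\rk G}.$$

\begin{lemma}\label{poincare}
We have $\sum_{y\in F}\xi^{d(x,y)}=P_F(s\xi)$. The polynomial $P_F$
does not depend on $x\in F$, and $P_F(s)/P_F(1/s)$ is an integer.
\end{lemma}

\begin{proof}[\bf Proof]
We may take $F=S$. Let $g$ be a real function with sum zero on each
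line. By Theorem \ref{BW}$(i)$, it has sum zero on each convex
subspace other than a point. M\"obius inversion gives
\begin{equation}\label{mobius}
\sum_{y:\ \gen{x,y}=G}g(y)=\mu(G_x)\,g(x).
\end{equation}
The columns of the matrix $E=((-1/s)^{d(x,y)})$ are such functions.
Applying (\ref{mobius}) to column $x$ gives the first statement.

Let $A$ be the adjacency matrix and $D=(\xi^{d(x,y)})$. The entry
$(AD)_{xy}$ depends only on $d(x,y)$ and on the number of lines per
point of $\gen{x,y}$. So $AD$ is symmetric and $AD=DA$. Since the
graph is connected and regular, $D$ has constant row sums. This is the
second statement.

Now (\ref{mobius}) gives $E^2=P_S(1/s)E$. The trace of $E$ is
$P_S(s)$, so the quotient in the lemma is the rank of $E$.
\end{proof}

\begin{lemma}\label{gate}
Let $F$ be a convex subspace. Suppose that, for all $p\in F$, we have
$\cl(G\cup X)\cap F_p=X$ whenever $X$ and $G$ are flats of $M_p$ with
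$X\subseteq F_p$ and $G\cap F_p=\emptyset$. Then $F$ is classical.
\end{lemma}

\begin{proof}[\bf Proof]
Let $p$ be a point of $F$ nearest to a point $y$. Then
$\gen{p,y}_p\cap F_p=\emptyset$. Let $p=z_0,z_1,\ldots$ be a geodesic
in $F$, and suppose that $d(y,z_i)=d(y,p)+i$. Then $\gen{y,z_i}$ is
generated by $\gen{p,y}$ and $\gen{p,z_i}$, so it meets $F$ in
$\gen{p,z_i}$. It therefore misses $z_{i+1}$, and
$d(y,z_{i+1})=d(y,z_i)+1$. By induction, $p$ is a gate of $y$.
\end{proof}

\begin{lemma}\label{rosette}
(\cite{BW}; see \cite{DB-book}, Chapter 1) Let $Q$ be a quad. Suppose
that a line $K$ contains a point $u$ with a gate on $Q$ and a point
without one. Then no point of $K\setminus\{u\}$ has a gate on $Q$, and
the ovoids of these $s$ points form a rosette at $\pi_Q(u)$.
\end{lemma}

\begin{lemma}\label{modular}
Let $Q$ be a quad without rosettes and $x\in Q$. Then $Q_x$ meets
every hyperplane of $M_x$.
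\end{lemma}

\begin{proof}[\bf Proof]
By Lemma \ref{rosette} and connectedness, $Q$ is classical. Let $n$ be
the diameter of $S$. If $d(x,y)=n-1$ and $\gen{x,y}_x$ misses $Q_x$,
then $x$ is the gate of $y$. So $Q$ has a point at distance $n+1$ from
$y$, which is absurd.
\end{proof}

\begin{lemma}\label{feet}
Let $Q$ be a quad of a dense near hexagon. The points without a gate
on $Q$ are those at distance 2 from $Q$.
\begin{enumerate}
\item[$(i)$] If $R$ is a quad with $R\cap Q=\{p\}$, then the points of
$R\cap\Gamma_2(p)$ are at distance 2 from $Q$.
\item[$(ii)$] Let $d(y,Q)=2$ and let $O$ be the ovoid of $y$. The
quads $\gen{y,p}$, $p\in O$, meet $Q$ only in $p$ and meet each other
only in $y$. If a line through $y$ is in none of them, then the ovoids
of its points partition $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
Neighbours of $Q$ have gates by convexity, and points at distance 2
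have none because the diameter is 3. In $(i)$, a gate would be a point
of $R\cap Q$ other than $p$.

In $(ii)$, $\gen{y,p}$ contains no line of $Q$, as $y$ has no
neighbour in $Q$. Let $K$ be a line through $y$. If some $u\in K$ is
adjacent to $Q$, then Lemma \ref{rosette} shows that
$K\subseteq\gen{y,p}$ for $p=\pi_Q(u)\in O$ and for no other $p$.
Otherwise, each point of $Q$ is at distance 2 from exactly one point
of $K$.
\end{proof}

\section{Ovoids of $(3,t)$-GQs}

\begin{lemma}\label{star}
Every thick GQ of order $(3,t)$ satisfies $(*)$.
\end{lemma}

\begin{proof}[\bf Proof]
Only $\mathcal T$ needs attention. It is the Payne derivative of
$W(4)\cong Q(4,4)$ at a point $x$. Its points are those not collinear
with $x$, and points collinear in $Q(4,4)$ remain collinear. So an
ovoid of $\mathcal T$ together with $x$ is an ovoid of $Q(4,4)$. All
ovoids of $Q(4,4)$ are elliptic hyperplane sections (see \cite{BGS}),
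and two of them meet in 1 or 5 points. So two ovoids of $\mathcal T$
meet in 0 or 4 points, and there is no rosette.
\end{proof}

\subsection{The ovoids of $Q(4,3)$}

Let $Q=Q(4,3)$ be the quadric of the form $\kappa(v)=(v,v)$ in
$PG(4,3)$. Every ovoid of $Q$ is an elliptic hyperplane section
$O_e=e^\perp\cap Q$ \cite{BGS}. We call the 36 poles $e$
\textit{elliptic}, and we scale $\kappa$ so that they are the points
with $\kappa(e)=1$.

By a \textit{tangent} we mean a line $\{p,e_1,e_2,e_3\}$ with $p\in Q$
and all $e_i$ elliptic. Two distinct ovoids meet in one point if their
poles span a tangent, and in four points otherwise. So $Q$ has no
partition into ovoids, and the rosettes at $p$ correspond to the
tangents through $p$.

\begin{lemma}\label{tangent}
The graph joining two elliptic points when they span a tangent is
connected. A real function on the elliptic points with sum zero on
each tangent is zero.
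\end{lemma}

\begin{proof}[\bf Proof]
Each elliptic point is on 10 tangents, so the graph has valency 20. If
$A$ is its adjacency matrix, then the characteristic vectors of the
ovoids have Gram matrix $6I-3A+4J$. These vectors lie in the sum of
the eigenspaces of the collinearity graph of $Q$ for $12$ and $-4$,
which has dimension $1+15$. So $A$ has the eigenvalue $2$ at least 20
times.

Remove these 20 eigenvalues and one eigenvalue 20. The remaining 15
have sum $-60$ and sum of squares $720-400-80=240$, so they all equal
$-4$. Thus the graph is connected. A function $f$ as in the lemma
satisfies $Af=-10f$, so $f=0$.
\end{proof}

\subsection{Circles}

Fix an elliptic point $e$, and put $O=O_e$ and $U=e^\perp$. The form
on $U$ has discriminant $-1$. A \textit{circle} is a set
$C=c^\perp\cap O$, where $c\in U$ is nonsingular. It has four points,
and its \textit{sign} is $\kappa(c)$. Any three points of $O$ lie on a
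unique circle.

Let $j_C$ be the number of elliptic points in the plane spanned by
$C$. The form on that plane is equivalent to
$-\kappa(c)(x_1^2+x_2^2+x_3^2)$. So $j_C=6$ or $3$ according as the
sign of $C$ is $1$ or $-1$.

\begin{lemma}\label{circles}
Let $W\subseteq O$ with $|W|=4$. There is a list $\mathcal C$ of eight
circles, four of each sign and not necessarily distinct, such that the
numbers
$$\nu(X)=\#\{C\in\mathcal C:|C\cap X|=2\}$$
satisfy $\nu(X)\equiv-1\pmod 3$ for every circle $X$, and
$\nu(W)\not\equiv1\pmod 3$.
\end{lemma}

\begin{proof}[\bf Proof]
A \textit{frame} of type $\eta=\pm1$ is a basis of $U$ in which
$\kappa=\eta(x_1^2+x_2^2+x_3^2-x_4^2)$. It gives four circles $x_i=0$.
The first three have sign $\eta$. The fourth has sign $-\eta$ and is
disjoint from the other three. Every circle is the fourth circle of
some frame.

The circles of $c$ and $c'$ meet in exactly two points if and only if
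$c$ and $c'$ span an anisotropic line, that is,
$\kappa(c)\kappa(c')-(c,c')^2=1$. Modulo 3, the indicator of this
event is $1-(c,c')^2$ when the signs agree and $(c,c')^2$ when they
differ. Let $X$ be the circle of $(x_1,\ldots,x_4)$. The number of
circles of the frame meeting $X$ in two points is congruent to
\begin{align*}
3-x_1^2-x_2^2-x_3^2+x_4^2&=-1&&\text{if $X$ has sign $\eta$,}\\
x_1^2+x_2^2+x_3^2+1-x_4^2&=0&&\text{if $X$ has sign $-\eta$.}
\end{align*}
So, if $\mathcal C$ consists of the circles of two frames of opposite
types, then $\nu(X)\equiv-1$ for all circles $X$. This suffices when
$W$ is a circle.

Otherwise $W$ is given by a basis $w_1,\ldots,w_4$ of $U$. Put
$b_{ij}=(w_i,w_j)$, which is $\pm1$ for $i\neq j$. The sign of the
circle through $w_i,w_j,w_k$ determines the discriminant
$2b_{ij}b_{jk}b_{ik}$ of its plane. If these four circles had the same
sign, we could rescale the $w_i$ to get the Gram matrix $\pm(J-I)$,
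which is singular modulo 3. So both signs occur. Choose frames of
opposite types whose fourth circles each contain three points of $W$.
Their other circles contain at most one point of $W$, so $\nu(W)=0$.
\end{proof}

\section{The Near Hexagons}

\begin{proposition}\label{hexagons}
Case $(ii)$ of Theorem \ref{DB} does not occur.
\end{proposition}

Let $H$ be as in that case. By \cite{DV}, $v\neq20608$. Write
$P_H(\xi)=(1+\xi)(1+t\xi+u\xi^2)$. By Lemma \ref{poincare},
$v=4(1+3t+9u)$ and
$$\frac{27(1+3t+9u)}{9+3t+u}$$
is an integer. For $v=5848$ and $6736$ we get $u=156$ and $180$, and
the quotients $6579/37$ and $1263/7$. So these two cases fail this
well-known multiplicity test.

The case $v=8320$, $t=27$, $u=222$ passes it, and we assume this case
for the rest of the section. Let a point be in $a$ grids and $b$ thick
quads. Counting pairs of lines and points at distance 2 gives
$a+6b=\binom{28}{2}$ and $a+3b=t+u$. So $a=120$ and $b=43$.

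\subsection{A map to $PG(4,3)$}

Fix a thick quad $Q$ and identify it with $Q(4,3)$. For a point
$x\notin Q$, let $\eps(x)$ be $\pi_Q(x)$ if $d(x,Q)=1$, and the pole
of the ovoid of $x$ if $d(x,Q)=2$.

\begin{lemma}\label{pullback}
For each hyperplane $\Pi$ of $PG(4,3)$, the set $Q\cup\eps^{-1}(\Pi)$
contains one or all points of each line of $H$.
\end{lemma}

\begin{proof}[\bf Proof]
If a line meets $Q$ in one point, then $\eps$ is constant on its other
points. Let $K$ be a line disjoint from $Q$. If all its points are
adjacent to $Q$, then their gates are distinct and pairwise collinear,
so they form a line. Otherwise $K$ is mapped onto a tangent, by Lemmas
\ref{rosette} and \ref{feet}, since $Q$ has no partition into ovoids.
In both cases $K$ is mapped bijectively onto a projective line.
\end{proof}

Fix a point $y$ with $d(y,Q)=2$, and put $e=\eps(y)$ and $O=O_e$. Let
$\omega(x)=7,-2,1,0$ according as $d(x,y)=0,1,2,3$. Then $\omega$ has
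sum 1 on every line, and on $Q$ it is the characteristic function of
$O$. For a point $f$ of $PG(4,3)$, let $\Omega(f)$ be the sum of
$\omega$ over $\eps^{-1}(f)$.

\begin{lemma}\label{Omega}
For $p\in Q$ we have $\Omega(p)=24(1-\omega(p))$. For an elliptic
point $f$ we have $\Omega(f)=100$, $50$ or $25$ according as
$|O_f\cap O|=10$, $4$ or $1$.
\end{lemma}

\begin{proof}[\bf Proof]
The first statement holds because 24 lines through $p$ are not in $Q$.

Let $R$ be a quad with $R\cap Q=\{p\}$, and put
$R'=R\cap\Gamma_2(p)$. Each line of $R$ missing $p$ is mapped onto a
tangent through $p$. As $R'$ is connected, this is always the same
tangent $\tau(R)$. Fix a line $K$ of $R$ through $p$. The $3t_R$ other
lines of $R$ which meet $K\setminus\{p\}$ partition $R'$. So each
elliptic point of $\tau(R)$ has $3t_R$ preimages in $R'$, and
$$\sum_{x\in R'}\omega(x)
=t_R\sum_{z\in K\setminus\{p\}}(1-\omega(z))=t_R(2+\omega(p)).$$

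For a tangent $\tau=\{p,e_1,e_2,e_3\}$, let $m_\tau$ be the sum of the
$t_R$ over all $R$ with $\tau(R)=\tau$. A point $x$ with $\eps(x)=e_i$
lies in exactly one of these quads, namely $\gen{x,p}$. So
$|\eps^{-1}(e_i)|=3m_\tau$. By Lemma \ref{tangent}, all elliptic
points have equally many preimages. There are $8320-40\cdot73=5400$
points at distance 2 from $Q$, so $m_\tau=50$. Hence
$$\Omega(e_1)+\Omega(e_2)+\Omega(e_3)=50(2+\omega(p)).$$
The ovoids $O_{e_i}$ form a rosette, so
$\sum_i|O_{e_i}\cap O|=6+6\omega(p)$. Thus the function
$f\mapsto\frac{25}{3}(|O_f\cap O|+2)$ has the same sums on tangents as
$\Omega$. By Lemma \ref{tangent}, the two functions are equal.
\end{proof}

\subsection{A congruence}

By Lemma \ref{feet}, each line through $y$ lies in $\gen{y,p}$ for a
unique $p\in O$, which we call its \textit{foot}. These ten quads
share out the 28 lines through $y$, so exactly four of them are thick.
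Let $W\subseteq O$ be the set of the four corresponding points. The
number of lines through $y$ with foot on a circle $C$ is
$$w_C=8+2|C\cap W|.$$
Let $\mathcal R$ be the set of the other 39 thick quads through $y$.

\begin{lemma}\label{congruence}
For $R\in\mathcal R$, the feet of the four lines of $R$ through $y$
form a circle $C_R$. For each circle $C$,
$$\#\{R\in\mathcal R:|C_R\cap C|=2\}\equiv-w_C^2-1-j_C/3\pmod 3.$$
\end{lemma}

\begin{proof}[\bf Proof]
Let $\Pi$ be the hyperplane spanned by $e$ and $C$, and put
$Z=Q\cup\eps^{-1}(\Pi)$. Then $y\in Z$, and a line through $y$ is in
$Z$ exactly when its foot is on $C$.

For $R\in\mathcal R$ the four feet are distinct. By Lemma
\ref{pullback} and (\cite{PT}, 2.2.2, 2.3.1), $R\cap Z$ is $R$, an
ovoid, a subgrid, or a point with all its neighbours. So if it
contains three lines through $y$, it contains the fourth. Taking $C$
through three of the feet proves the first statement.

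We now sum $\omega$ over $Z$, using Lemma \ref{Omega}. The quad $Q$
contributes 10 and the point $e$ contributes 100. The rest of $\Pi$ is
partitioned by the 13 lines from $e$ to the plane of $C$.
\begin{itemize}
\item Four are tangents, and each contributes $0+25+25$.
\item The $j_C$ lines to elliptic points miss $Q$ and have just one
elliptic point besides $e$. Each contributes 50.
\item The other $9-j_C$ lines have two points of $Q\setminus O$ and no
elliptic point besides $e$. Each contributes 48.
\end{itemize}
The total is $742+2j_C$. By the definition of $\omega$, it also equals
$7-6w_C+|Z\cap\Gamma_2(y)|$. So
\begin{equation}\label{count}
|Z\cap\Gamma_2(y)|=735+2j_C+6w_C.
\end{equation}

Next let $R$ be any quad through $y$. If all lines of $R$ through $y$
are in $Z$, then $Z$ contains all or none of the $9t_R$ points of the
connected set $R\cap\Gamma_2(y)$. If one such line $K$ is not in $Z$,
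then $Z$ contains exactly $3t_R$ of these points, one on each other
line of $R$ meeting $K\setminus\{y\}$. Let $g_C$ be the number of
grids through $y$ whose two lines through $y$ have their feet on $C$.
Then $|Z\cap\Gamma_2(y)|\equiv3(120-g_C)\pmod 9$. Comparing with
(\ref{count}),
$$g_C\equiv1+j_C/3+w_C\pmod 3.$$

Finally, each pair of lines through $y$ lies in one quad. A thick quad
through $y$ has 0, 1, 2 or 4 lines with foot on $C$, and
$\binom42\equiv0$. So the required number is congruent to
$\binom{w_C}{2}-g_C\equiv w_C-w_C^2-g_C$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{hexagons}]
Add the congruences of Lemma \ref{congruence} over the list
$\mathcal C$ of Lemma \ref{circles}. The left side is
$\sum_R\nu(C_R)\equiv-39\equiv0$. On the right, $w_C^2\equiv0$ if
$|C\cap W|=2$ and $w_C^2\equiv1$ otherwise, and $\sum j_C/3=12$. So
$$0\equiv-(8-\nu(W))-8-12\equiv\nu(W)-1\pmod 3.$$
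This contradicts Lemma \ref{circles}.
\end{proof}

\section{Near Polygons whose Local Matroids are Forests}

From now on $s\geq2$ is arbitrary. We regard a simple matroid as a
graph, in which two elements are \textit{adjacent} if they span a long
pencil. The words connected, component and cut vertex refer to this
graph. A subset is \textit{closed} if it contains the pencil spanned
by any two of its elements.

\begin{definition}\label{forest}
A simple matroid is a forest if
\begin{enumerate}
\item[$(a)$] every closed subset is a flat;
\item[$(b)$] the vertices of every cycle are pairwise adjacent;
\item[$(c)$] every maximal clique is a projective space (possibly a
single element or a long pencil).
\end{enumerate}
\end{definition}

The maximal cliques of a forest are its \textit{blocks}. By $(b)$ they
are the blocks in the sense of graph theory. An \textit{end block} is
a block with exactly one cut vertex. A subset is a flat if and only if
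it meets each block in a subspace, and flats of forests are forests.

So a forest is built from its blocks by direct sums and parallel
connections. Let it have $c$ components, and let the pencils of a
block $B$ have $q_B+1$ elements. By Stanley's factorization for
supersolvable lattices \cite{St}, its polynomial is
\begin{equation}\label{factor}
(1+\xi)^c\prod_B\ \prod_{i=1}^{\rk B-1}(1+q_B^i\xi).
\end{equation}

In this section $S$ is a dense near polygon in which every $M_x$ is a
forest.

\begin{lemma}\label{invariant}
\begin{enumerate}
\item[$(i)$] If a block $B$ of $M_x$ meets another block, then
$q_B>s$.
\item[$(ii)$] For a convex subspace $F$ through $x$, the polynomial
$P_F$ determines the number of components of $F_x$ and, when $F_x$ is
connected, the number of its blocks.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
$(i)$ Take a pencil in each of the two blocks through their common
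element, of sizes $q+1$ and $q'+1$. Their union is $H_x$ for a hex
$H$, and it contains two disjoint pencils of size 2. By Lemma
\ref{feet}, some $H_y$ contains $s+1$ pairwise disjoint pencils. So
$H_y$ is not a projective plane. By (\ref{factor}), it is again a
union of two pencils of sizes $q+1$ and $q'+1$ with a common element
$a$. Each of the $s+1$ disjoint pencils has an element other than $a$
in each of these two. So $q,q'\geq s+1$.

$(ii)$ The number of components is the multiplicity of the root $-1$.
Suppose that two connected flats have the same polynomial
$\prod(1+e_i\xi)$ and that one of them has more than one block. By
$(i)$, each $e_i\neq1$ exceeds $s$. So every block of either flat has
$s<q_B\leq s^2$, and contributes exactly one $e_i$ with
$1<e_i\leq s^2$.
\end{proof}

\begin{proposition}\label{global}
The near polygon $S$ is standard. More precisely:
\begin{enumerate}
\item[$(i)$] if $M_x$ is a single block, then $S$ is a line or a thick
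dual polar space;
\item[$(ii)$] if $M_x$ is disconnected, then $S$ is the direct product
of two proper convex subspaces;
\item[$(iii)$] otherwise, $S$ is glued from two proper convex
subspaces with connected local matroids.
\end{enumerate}
\end{proposition}

By Lemma \ref{invariant}, the three cases do not depend on $x$. In
case $(i)$ all quads are classical by Lemma \ref{gate}, and Cameron's
theorem applies. We treat the other two cases together.

A \textit{splitting} at $x$ is a pair $(B,F)$ of proper convex
subspaces through $x$ such that $M_x=B_x\cup F_x$ and
\begin{itemize}
\item in case $(ii)$, $B_x$ is connected and disjoint from $F_x$;
\item in case $(iii)$, $B_x$ is a clique and $|B_x\cap F_x|=1$.
\end{itemize}
Each long pencil then lies in $B_x$ or in $F_x$. So the splittings at
$x$ correspond to the components $B_x$ in case $(ii)$, and to the end
blocks $B_x$ in case $(iii)$. In case $(iii)$, $F_x$ is connected. In
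both cases, each of $B_x$ and $F_x$ is the closure of the complement
of the other.

\begin{lemma}\label{move}
If $(B,F)$ is a splitting at $x$, then at each $x'\in F$ there is a
splitting $(B',F)$, where $B'$ has the same diameter as $B$.
\end{lemma}

\begin{proof}[\bf Proof]
We may assume that $x'$ is on a line $b\in F_x$. Put $G=\gen{B,b}$.
Looking at $x$, we see that each quad on $b$ lies in $F$ or in $G$. So
$M_{x'}=F_{x'}\cup G_{x'}$. We use Lemma \ref{invariant}$(ii)$ in each
of three cases.

If $b\in B_x$, then $G=B$ and we take $B'=B$.

Suppose that $b\notin B_x$ is adjacent to no element of $B_x$. Then
$G_x=B_x\cup\{b\}$, and $G$ has no thick quad on $b$. So $G_{x'}$ has
two components, $\{b\}$ and $B'_{x'}$ say, and $P_{B'}=P_B$. Now
$F\cap G$ is the line $b$ in case $(ii)$ and a grid in case $(iii)$.
So $(B',F)$ is a splitting at $x'$.

Otherwise we are in case $(iii)$, and $b$ spans a thick quad $Q$ with
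the line $B\cap F$. Then $G_x=B_x\cup Q_x$ and $F\cap G=Q$. So
$G_{x'}$ is connected and has two blocks. One of them is $Q_{x'}$,
because a larger convex subspace of $G$ with one block at $x'$ would
also have one block at $x$. Let $B'_{x'}$ be the other.

In the last two cases, $G$ covers both $B$ and $B'$, so their
diameters agree.
\end{proof}

An end block need not remain an end block when we move inside it. So
$B$ has to be chosen with care.

\begin{lemma}\label{choice}
There is a convex subspace $B$ with a splitting $(B,F^y)$ at every
$y\in B$.
\end{lemma}

\begin{proof}[\bf Proof]
In case $(ii)$, let $B_x$ be any component. For $y\in B$ the flat
$B_y$ is connected. It is a component if and only if every convex
subspace covering $B$ has just one more line per point than $B$. This
condition does not depend on $y$.

In case $(iii)$, let $B$ be a convex subspace such that $B_y$ is a
block for one $y\in B$, and hence for all $y\in B$ by Lemma
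\ref{invariant}. For a component $D$ of $M_y\setminus B_y$, call the
convex subspace with flat $B_y\cup D$ a \textit{branch} of $B$.

The branches do not depend on $y$. Indeed, a flat covering $B_y$ has
the form $B_y\cup\{c\}$ or $B_y\cup\ell$, with $\ell$ a long pencil
meeting $B_y$. So it lies in one branch. If two covers lie in
different branches, then their union is a flat. If two distinct covers
contain adjacent elements $c,c'\notin B_y$, one in each, then the
pencil $\cl(c,c')$ yields a third cover in their join. Thus the
branches are generated by the classes of covers of $B$ under the
transitive closure of the relation ``the join contains a third
cover''. This description does not involve $y$.

Call a branch \textit{simple} if it has exactly two blocks. At $y$,
each branch is attached to a single element $a\in B_y$. The branches
attached to $a$ correspond to the other blocks through $a$, and the
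simple ones correspond to end blocks.

Consider the pairs $(y,a)$ such that $a$ is a cut vertex of $M_y$ and
all blocks through $a$, with at most one exception, are end blocks.
Such pairs exist, since the blocks and cut vertices form a tree.
Choose one with the fewest blocks through $a$, and let $B_y$ be an end
block through $a$. All branches of $B$ are attached to $a$, and at
most one is not simple. Suppose that $B_z$ has two cut vertices for
some $z\in B$. Then one of them, say $a'$, carries only simple
branches, and it does not carry all the branches. The pair $(z,a')$
contradicts our choice. So $B_z$ is an end block for all $z\in B$.
\end{proof}

\begin{lemma}\label{partition}
Let $X$ be a convex subspace. Suppose that, at each $p\in X$, it forms
a splitting (in either order) with some $Y^p$. Then $X$ is classical,
the subspaces $Y^p$ partition $S$, and $w\in Y^{\pi_X(w)}$ for every
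point $w$.
\end{lemma}

\begin{proof}[\bf Proof]
Write $Y=Y^p$. Let $X'\subseteq X_p$ be a flat, and let $G$ be a flat
disjoint from $X_p$. If $X'$ misses $Y_p$, then $X'\cup G$ is closed.
Otherwise $X'\cup Y_p$ is closed. So $\cl(G\cup X')\cap X_p=X'$, and
$X$ is classical by Lemma \ref{gate}.

Let $p=\pi_X(w)$. Then $\gen{p,w}_p$ misses $X_p$, so $w\in Y^p$. If
also $w\in Y^{p'}$, then $p\in X\cap Y^{p'}$ by convexity. Either
$p=p'$, or both points lie on the line $X\cap Y^{p'}$. In the latter
case $X$ and $Y^{p'}$ form a splitting at $p$ too, by the first case
in the proof of Lemma \ref{move}. Since $X$ determines its partner at
$p$, we get $Y^{p'}=Y^p$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{global}]
Take $B$ as in Lemma \ref{choice}, and let $F$ be one of the $F^y$. By
Lemma \ref{move} there are splittings $(B^z,F)$ at all $z\in F$. By
Lemma \ref{partition}, $\mathcal F=\{F^y\}$ and $\mathcal B=\{B^z\}$
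are partitions of $S$.

Let $B'\in\mathcal B$ and $F'\in\mathcal F$ contain a point $w$. We
claim that $(B',F')$ is a splitting at $w$. This is clear if $F'=F$.
Otherwise, Lemma \ref{move} gives a splitting $(B'',F')$ at $w$. The
flat $B'_w$ is connected, and it is a clique in case $(iii)$. So $B'$
lies in $B''$ or in $F'$. As $B'$ meets $F$ and $F'$ does not, we have
$B'\subseteq B''$. Comparing diameters gives $B'=B''$.

So Lemma \ref{partition} applies to every member of either partition.
Each member is classical and meets all members of the other partition,
in a point in case $(ii)$ and in a line in case $(iii)$. Also, every
line lies in some member.

It remains to consider the gate map between two members $X,X'$ of the
same partition. Call a line of $X'$ \textit{ordinary} if it lies in no
member of the other partition. Let $ww'$ be an ordinary line. All
geodesics from $w$ to $\pi_X(w)$ lie in the member of the other
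partition through $w$. So $d(w',X)\geq d(w,X)$, and equality holds by
symmetry.

The ordinary lines connect $X'$. Indeed, the other lines are pairwise
disjoint, and each such line $K$ lies in a thick quad of $X'$. Given
distinct $w,w'\in K$, take a neighbour $u\notin K$ of $w$ in that
quad. There are at least two common neighbours $u'\neq w$ of $u$ and
$w'$, and for one of them the path $w,u,u',w'$ uses only ordinary
lines.

Thus $d(\cdot,X)$ is constant on $X'$, and likewise $d(\cdot,X')$ is
constant on $X$. So the two gate maps are mutually inverse. Gate maps
do not increase distances, so they are isomorphisms. This proves
$(iii)$. In case $(ii)$ it shows that $w\mapsto(\pi_B(w),\pi_F(w))$ is
an isomorphism onto $B\times F$. By induction on the diameter, $S$ is
standard.
\end{proof}

\section{Proof of Theorems \ref{local} and \ref{main}}

Let $S$ be as in Theorem \ref{local}, of diameter $n$. By Proposition
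\ref{global}, it is enough to show that every $M_x$ is a forest. We
use induction on $n$. The statement is trivial for $n\leq2$. For $n=3$
it holds because $M_x$ is a projective plane or a union of two pencils
with a common element. So let $n\geq4$. Then all proper flats of each
$M_x$ are forests, and Section 5 applies to all proper convex
subspaces.

\subsection{Some quad has $t_Q>s$}

Let $x\in Q$ and let $x'\notin Q$ be a neighbour of $x$. By
(\ref{factor}) and Lemma \ref{invariant}$(ii)$, the local matroids of
the hex $\gen{Q,x'}$ at $x$ and $x'$ are isomorphic. It follows that
every point of $S$ is in a quad of the same order as $Q$. Fix any
point $x$ and put $M=M_x$. By $(*)$ and Lemma \ref{modular}, $M$ has a
pencil $\ell$ meeting every hyperplane.

\begin{lemma}\label{closed}
Every closed subset $X$ of $M$ is a flat.
\end{lemma}

\begin{proof}[\bf Proof]
By induction, $X$ contains the closure of each of its subsets of rank
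less than $n$. So we may assume that $X$ contains a basis. The $n$
hyperplanes spanned by subsets of this basis lie in $X$. They all meet
$\ell$ and have no common element. So $|X\cap\ell|\geq2$, and
$\ell\subseteq X$.

Extend two elements of $\ell$ to a basis by a set $I\subseteq X$ of
size $n-2$. Suppose that $a\notin X$. Then $\cl(I\cup\{a\})$ is a
hyperplane, so it contains some $c\in\ell$. As $c\notin\cl(I)$, we get
$a\in\cl(I\cup\{c\})\subseteq X$, a contradiction.
\end{proof}

A \textit{diamond} consists of two adjacent elements $a,b$ and two
non-adjacent common neighbours $c,c'$ of them.

\begin{lemma}\label{diamond}
$M$ contains no diamond.
\end{lemma}

\begin{proof}[\bf Proof]
A diamond lies in no proper flat. So $n=4$ and $\{a,b,c,c'\}$ is a
basis. Three independent, pairwise adjacent elements span a projective
plane. So $\Pi=\cl(a,b,c)$ and $\Pi'=\cl(a,b,c')$ are projective
planes, of the same order $q$.

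Suppose that some $u\in\Pi\setminus\Pi'$ is adjacent to some
$u'\in\Pi'\setminus\Pi$. If $u\neq c$, then $\cl(u,c)$ meets
$\cl(a,b)$ in an element adjacent to $u$ and $u'$. So $\cl(u,c,u')$ is
a projective plane. Thus $c$ is adjacent to $u'$ in any case. The same
argument in $\Pi'$ then makes $c$ adjacent to $c'$, which is false.

Hence $\Pi\cup\Pi'$ is closed, and $M=\Pi\cup\Pi'$ by Lemma
\ref{closed}. The hyperplane $\Pi$ meets every pencil, so it is
modular. By \cite{St},
$$P_S(\xi)=(1+\xi)(1+q\xi)(1+q^2\xi)^2.$$
Lemma \ref{invariant}$(i)$, applied to $\cl(a,c,c')$, gives $q>s$. The
hex of $\Pi$ is a thick dual polar space, so $q=s^2$. Therefore
$$\frac{P_S(s)}{P_S(1/s)}=\frac{s(1+s^5)^2}{(1+s)(1+s^3)}
=\frac{s(s^4-s^3+s^2-s+1)^2}{s^2-s+1}.$$
Modulo $s^2-s+1$, the numerator is the unit $s(1-s)^2$. So the
quotient is not an integer, contrary to Lemma \ref{poincare}.
\end{proof}

\begin{lemma}\label{cycle}
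The vertices of every cycle of $M$ are pairwise adjacent.
\end{lemma}

\begin{proof}[\bf Proof]
Let $a_1,\ldots,a_m$ be a shortest cycle which is not a clique, with
indices modulo $m$. A chord would split it into two cliques and
produce a diamond, so it has no chord. It lies in no proper flat, so
$m\geq n$. Put $L_i=\cl(a_i,a_{i+1})\setminus\{a_i,a_{i+1}\}$. This
set contains no $a_j$. Lemma \ref{invariant}$(i)$, applied to
$\cl(a_i,a_{i+1},a_{i+2})$, gives $|L_i|\geq2$.

An element $b\in L_i$ is adjacent to no $a_j$ other than $a_i$ and
$a_{i+1}$. For $j=i-1$ or $i+2$ we would get a diamond. For any other
$j$, the cycle $b,a_{i+1},\ldots,a_j$ would be shorter and not a
clique. In particular, the $L_i$ are disjoint.

Suppose that $b\in L_i$ and $b'\in L_j$ are adjacent, with $i\neq j$.
Then $j\neq i\pm1$, since there is no diamond. The two cycles
$b,a_{i+1},\ldots,a_j,b'$ and $b',a_{j+1},\ldots,a_i,b$ are not
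cliques, and their lengths add up to $m+4$. So $m=4$ and $j=i+2$.
Moreover, $b'$ is the only neighbour of $b$ in $L_j$, since a second
one would give a diamond with $b$, $b'$ and $a_j$.

We can therefore choose pairwise non-adjacent elements $b_i\in L_i$,
$1\leq i\leq m$. By Lemma \ref{closed}, every subset of
$\{b_1,\ldots,b_m\}$ is a flat. So this set is a proper flat of rank
$m$. This contradicts $m\geq n$.
\end{proof}

By Lemmas \ref{closed} and \ref{cycle}, a maximal clique of $M$ is a
flat. All its planes are projective, so it is a projective space. Thus
$M$ is a forest.

\subsection{All quads have $t_Q\leq s$}

By Lemma \ref{invariant}$(i)$, all proper flats are direct sums of
projective spaces. By Proposition \ref{global}, all proper convex
subspaces of $S$ are dual polar spaces.

Attach a 2-cell to each triangle and each quadrangle of the
collinearity graph. For a dual polar space, the resulting complex is
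simply connected. Since the hexes of $S$ are dual polar spaces, its
graph is locally dual polar in the sense of \cite{CCHO}. The universal
cover of the complex of a finite locally dual polar graph is the
complex of a finite dual polar space (\cite{CCHO}, Theorem 5.3; see
also \cite{BC}). Let $\rho:\widetilde S\to S$ be this cover. Let
$\Delta$ be its group of deck transformations, and let $N\geq n$ be
the diameter of $\widetilde S$.

\begin{lemma}\label{cover}
Geodesics of length at most $n$ in $\widetilde S$ are mapped to
geodesics. Distinct points of a fibre are at distance at least $2n$.
Every line of $\widetilde S$ is within distance $n-1$ of every fibre.
\end{lemma}

\begin{proof}[\bf Proof]
Let $x_0,\ldots,x_k$ be the image of a shortest counterexample to the
first statement. By Theorem \ref{BW}$(ii)$, it lies in the proper
convex subspace $\gen{x_0,x_{k-1}}$, which is simply connected. So it
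is homotopic to a shorter path, and lifting this path gives a
contradiction.

Suppose that distinct points $x,x'$ of a fibre are at distance less
than $2n$. A geodesic between them contains a point $y$ with
$d(y,x')<d(y,x)\leq n$, contrary to the first statement. The last
statement holds because each line of $S$ is within distance $n-1$ of
each point.
\end{proof}

If $N=n$, then $\rho$ is an isomorphism. In that case $M_x$ is a
direct sum of projective spaces, and we are done. Suppose that $N>n$,
so that $\Delta\neq1$. Write $\widetilde S$ as a product of lines and
thick dual polar spaces.

\subsubsection{There is a thick factor $X$}

Here we use Benson's trace argument (see \cite{PT}, Section 1.9, and
compare \cite{BC}). Let $X$ have diameter $r$ and quads of order
$(s,q)$. This is also the order of a quad of $S$, so by $(*)$ some
prime $p$ divides $s$ and $q$.

The adjacency matrix $A$ of $X$ has the eigenvalues
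$\theta_j=s[r-j]-[j]$, $0\leq j\leq r$, where $[i]=(q^i-1)/(q-1)$
(\cite{BCN}, Sections 6.5 and 9.4). Modulo $p$, $\theta_0\equiv0$ and
$\theta_j\equiv-1$ for $j\geq1$. An automorphism $\varphi$ of $X$ has
integral trace on each eigenspace, and trace 1 on the first. So
$(A+I)\varphi$ has trace $\equiv1\pmod p$. Hence
\begin{equation}\label{benson}
d(z,\varphi z)\leq1\quad\text{for some }z\in X.
\end{equation}

Choose $x,y\in\widetilde S$ at distance $n$ whose $X$-coordinates are
at distance at least 2. As $N>n$, there is a line through $y$ on which
$y$ is nearest to $x$. By Lemma \ref{cover}, this line is within
distance $n-1$ of $\gamma x$ for some $\gamma\in\Delta$, and clearly
$\gamma\neq1$. Then
$$2n\leq d(x,\gamma x)\leq d(x,y)+d(y,\gamma x)\leq2n.$$
So $y$ is on a geodesic from $x$ to $\gamma x$. Hence the
$X$-coordinate contributes at least 2 to $d(x,\gamma x)=2n$.

The automorphism $\gamma$ permutes the factors of $\widetilde S$. Let
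$X=X_1,\ldots,X_k$ be the orbit of $X$, with induced isomorphisms
$\gamma_i:X_i\to X_{i+1}$. Apply (\ref{benson}) to
$\varphi=\gamma_k\cdots\gamma_1$. Change the coordinates of $x$ in
$X_1,\ldots,X_k$ to
$$z,\ \gamma_1z,\ \ldots,\ \gamma_{k-1}\cdots\gamma_1z,$$
and call the new point $x'$. These $k$ coordinates together contribute
at most 1 to $d(x',\gamma x')$, and the other contributions are
unchanged. So $0<d(x',\gamma x')<2n$, contrary to Lemma \ref{cover}.

\subsubsection{All factors are lines}

Now $\widetilde S$ is the Hamming space of length $N$ over $s+1\geq3$
letters. Delete one coordinate from the words of a fibre. By Lemma
\ref{cover}, we get a code with more than one word, minimum distance
at least $2n-1$ and covering radius at most $n-1$. It is a perfect
$e$-error-correcting code with $e=n-1\geq3$. No such code exists over
an alphabet with at least three letters. This is due to
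Tiet\"av\"ainen \cite{Tie} and to Zinoviev and Leontiev for prime
power alphabets, and to Reuvers, Best and Hong in general (\cite{Reu},
\cite{Best}, \cite{Hong}).

This completes the induction and the proof of Theorem \ref{local}.
\qed

\subsection{Four points on a line}

Let $S$ be a dense near polygon with $s=3$. By Proposition
\ref{hexagons}, its hexes are among the ten of Theorem \ref{DB}$(i)$.
By Lemma \ref{star}, its thick quads satisfy $(*)$. So, as we have
just shown, all its local matroids are forests. By Proposition
\ref{global}, $S$ is a direct product of factors with connected local
matroids.

A factor with one block is a line or a thick dual polar space with
$s=3$. The latter are $\mathcal T$, $DW(2n-1,3)$, $DQ(2n,3)$ and
$DH(2n-1,9)$, $n\geq2$.

In a factor with several blocks, two blocks which meet give a hex
glued from two thick quads. By Theorem \ref{DB}$(i)$, both blocks have
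$q_B=5$ or both have $q_B=9$. By connectedness and (\ref{factor}), the
same value occurs for all blocks at all points. Repeated use of
Proposition \ref{global}$(iii)$ shows that the factor is of kind
$(iv)$ or $(iii)$, respectively. This proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BGS} S. Ball, P. Govaerts and L. Storme, On ovoids of
parabolic quadrics, \textit{Des. Codes Cryptogr.} 38 (2006), 131--145.

\bibitem{Best} M. R. Best, Perfect codes hardly exist, \textit{IEEE
Trans. Inform. Theory} 29 (1983), 349--351.

\bibitem{BC} A. E. Brouwer and A. M. Cohen, Local recognition of Tits
geometries of classical type, \textit{Geom. Dedicata} 20 (1986),
181--199.

\bibitem{BCHW} A. E. Brouwer, A. M. Cohen, J. I. Hall and H. A.
Wilbrink, Near polygons and Fischer spaces, \textit{Geom. Dedicata} 49
(1994), 349--368.

\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier,
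\textit{Distance-Regular Graphs}, Springer, 1989.

\bibitem{BW} A. E. Brouwer and H. A. Wilbrink, The structure of near
polygons with quads, \textit{Geom. Dedicata} 14 (1983), 145--176.

\bibitem{Cam} P. J. Cameron, Dual polar spaces, \textit{Geom.
Dedicata} 12 (1982), 75--85.

\bibitem{CCHO} J. Chalopin, V. Chepoi, H. Hirai and D. Osajda, Weakly
modular graphs and nonpositive curvature, \textit{Mem. Amer. Math.
Soc.} 268 (2020); arXiv:1409.3892.

\bibitem{DB-glue} B. De Bruyn, On near hexagons and spreads of
generalized quadrangles, \textit{J. Algebraic Combin.} 11 (2000),
211--226.

\bibitem{DB-four} B. De Bruyn, Near hexagons with four points on a
line, \textit{Adv. Geom.} 1 (2001), 211--228.

\bibitem{DB-book} B. De Bruyn, \textit{Near Polygons}, Birkh\"auser,
2006.

\bibitem{DB-comp} B. De Bruyn, Compatible spreads of symmetry in near
polygons, \textit{J. Algebraic Combin.} 23 (2006), 137--148.

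\bibitem{DB-hex} B. De Bruyn, Dense near polygons with hexes of type
$H^D(5,q^2)$, $Q(5,q)\times\mathbb L_{q+1}$ or $Q(5,q)\otimes Q(5,q)$,
\textit{J. Combin. Des.} 14 (2006).

\bibitem{DB-oct} B. De Bruyn, Dense near octagons with four points on
each line, III, \textit{Ann. Comb.} 15 (2011).

\bibitem{DV} B. De Bruyn and F. Vanhove, On $Q$-polynomial regular
near $2d$-gons, \textit{Combinatorica} 35 (2015), 181--208.

\bibitem{Hong} Y. Hong, On the nonexistence of unknown perfect 6- and
8-codes in Hamming schemes $H(n,q)$ with $q$ arbitrary, \textit{Osaka
J. Math.} 21 (1984), 687--700.

\bibitem{PT} S. E. Payne and J. A. Thas, \textit{Finite Generalized
Quadrangles}, Pitman, 1984.

\bibitem{Reu} H. F. H. Reuvers, \textit{Some non-existence theorems
for perfect codes over arbitrary alphabets}, Thesis, Eindhoven, 1977.

\bibitem{SS} B. K. Sahoo and N. S. N. Sastry, On the order of a
non-abelian representation group of a slim dense near hexagon,
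arXiv:math/0612513.

\bibitem{SY} E. E. Shult and A. Yanushka, Near $n$-gons and line
systems, \textit{Geom. Dedicata} 9 (1980), 1--72.

\bibitem{St} R. P. Stanley, Supersolvable lattices, \textit{Algebra
Universalis} 2 (1972), 197--217.

\bibitem{Tie} A. Tiet\"av\"ainen, On the nonexistence of perfect codes
over finite fields, \textit{SIAM J. Appl. Math.} 24 (1973), 88--96.

\bibitem{Tits} J. Tits, \textit{Buildings of Spherical Type and Finite
BN-Pairs}, Lecture Notes in Math. 386, Springer, 1974.

\end{thebibliography}

\end{document}
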